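\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand\RR{{\mathbb R}}
\newcommand\cL{\mathcal{L}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{Algorithm}{Algorithm}

\title{Counting and listing parametric shortest-path trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14T90 (05C12, 05C30, 68R10, 90C31)}
\keywords{parametric shortest paths; tropical hyperplane arrangements; reverse search}

\begin{document}

\begin{abstract}
  We consider shortest paths to a fixed target in a directed multigraph with $n$ nodes and $m$ arcs, where $k$ of the arc weights vary in intervals.
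  For all $n$ and $k$ we determine the maximal number of regions of linearity of the distances; for $k<n$ it equals $\binom{n+k-1}{k}$.
  If there are $\rho$ regions, they can be listed in $O((m+n\log n)\,\rho\log 2\rho)$ time and $O(m)$ space, without any genericity assumption.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
Given a directed graph with nonnegative arc weights, Dijkstra's algorithm finds a tree of shortest paths toward a target node.
For $n$ nodes and $m$ arcs this takes $O(\tau)$ time \cite{FT}, where throughout
\[
  \tau \ := \ m+n\log n \enspace .
\]
If some weights are only known to lie in intervals, like travel times in a road network, then no single tree serves all scenarios.
Instead the space of scenarios decomposes into regions, each with a tree of its own.
Joswig and Schr\"oter \cite{JS} studied this decomposition by means of tropical geometry.
Here we determine how many regions there can be, and we show how to list them with few runs of Dijkstra's algorithm per region.

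We work in the following setting.
The directed graph $\Gamma$ has $n\geq 2$ nodes, $m$ arcs and a target $t$ which can be reached from every node.
Parallel arcs are allowed, and $\Gamma$ is \emph{simple} if there are none.
There are $k$ \emph{variable} arcs $e_i=(u_i,v_i)$, with weights $x_i$ in intervals $[\lambda_i,\mu_i]$, where $0\leq\lambda_i<\mu_i\leq\infty$.
All other arcs have \emph{constant} nonnegative weights.
We write $d_e$ for the weight of an arc $e$ of either kind, and $B\subset\RR^k$ for the product of the intervals.
The distance $p_v(x)$ from $v$ to $t$ is a concave piecewise affine function on $B$.
The \emph{regions} are the maximal $k$-dimensional polyhedra in $B$ on which all $p_v$ are affine, and $\rho$ is their number.

For a spanning tree $T$ directed toward $t$ let $p^T_v$ be the length of its path from $v$ to $t$.
We call $T$ a \emph{candidate tree} if there is no arc $e=(v,w)$ such that $d_e+p^T_w\leq p^T_v$ holds everywhere on $B$ and strictly somewhere.
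These are the ``shortest-path trees'' of \cite{JS}; their number $\sigma$ is at least $\rho$.
The main theorem of \cite[\S3]{JS} concerns simple graphs with generic weights.
Besides the bounds $n^{n-2}$ and $\binom{m}{n-1}$, which count all spanning trees, it gives
\[
  \sigma \ \leq \ \Phi(n,k) \ := \ \sum_{s=0}^k\binom{k}{s}(s+1)^{n-s-1} \enspace ,
\]
and it finds a tree and an inequality description for each region in $O(km^2\sigma+n^2)$ time and $O(k(n+m)\sigma)$ space.
The candidate trees which belong to no region have to be removed afterwards by linear programming.
The same section proves
\begin{equation}\label{eq:old}
  \rho \ \leq \ \sum_{s=0}^k \binom{k}{s}\, s!\, \binom{n-1}{s} \ \leq \ n^k \enspace .
\end{equation}
Thus $\rho$ is polynomial for fixed $k$, whereas $\sigma$, and with it the running time, can be exponential in $n$ even for $k=1$.

We improve both the counting and the algorithm.
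Theorem~\ref{thm:count} gives the exact maxima of $\rho$ and $\sigma$ for all $n$ and $k$.
In particular, the factor $s!$ in \eqref{eq:old} can be dropped, so that
\[
  \rho \ \leq \ \binom{n+k-1}{k} \enspace ,
\]
and simple graphs attain this for every $k\leq n-2$.
For fixed $k$ the gain is asymptotically a factor $k!$, and for $k=n-2$ a bound exceeding $(n-1)!$ is replaced by one below $4^n$.
Theorem~\ref{thm:algorithm} lists exactly the regions, with irredundant inequality descriptions and for arbitrary weights, in
\[
  O\bigl(\tau\cdot\rho\cdot\min\{k+1,\,n,\,\log 2\rho\}\bigr) \text{ time \ and \ } O(m) \text{ space.}
\]
For $k=O(m^{1/3})$ the time between two consecutive regions is only $O(\tau)$.

Several ingredients have a history.
Grouping the nodes by the nearest variable arc on their shortest path is used in \cite{JS}, and earlier in Cabello's work on network pricing \cite{Cabello}.
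The number of regions of a generic tropical hyperplane arrangement follows from Develin and Sturmfels \cite{DS}, and the vectors by which we count are the coarse types of Dochtermann, Joswig and Sanyal \cite{DJS}.
In \cite{JS} such an arrangement enters only after the relative position of the variable arcs in the tree has been fixed, which causes the factor $s!$.
Our starting point is a piecewise affine change of coordinates after which a single arrangement suffices.
Our algorithm is a reverse search in the sense of Avis and Fukuda \cite{AF}.
Columbano, Fukuda and Jones \cite{CFJ} give an output-sensitive method for a much larger class of multi-parametric problems; it solves linear programs, stores all regions, and for degenerate input its time depends on the number of regions of a perturbed problem.
For interval weights, Lindner, Maristany de las Casas and Schiewe \cite{LMS} decide which arcs occur in some shortest-path tree, and Masing, Lindner and Bortoletto \cite{MLB} compute the paths which can be shortest.

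Section~\ref{sec:coordinates} explains the change of coordinates and describes how adjacent regions differ.
The extremal results are proved in Section~\ref{sec:counting}.
Section~\ref{sec:search} contains the algorithm and its analysis, and Section~\ref{sec:concluding} records what remains open.

\section{Reparameterizing by distances}
\label{sec:coordinates}
\noindent
We first recall some facts about difference constraints; cf.\ \cite[\S8.2]{Schrijver} and \cite{JL}.
Let $H$ be a directed graph on $\{0,\dots,k\}$ with arc lengths and distances $\beta$.
An arc $(i,j)$ of length $b$ stands for the inequality $y_i-y_j\leq b$ on $y\in\RR^k$, where always $y_0=0$.
The arc is \emph{tight} at $y$ if equality holds.
\begin{enumerate}[(F1)]
\item The inequalities can be satisfied strictly if and only if all cycles have positive length.
\item In that case the supremum of $y_i-y_j$ over all solutions is $\beta(i,j)$.
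  If all distances are finite, it is attained at $y_q=\beta(q,j)-\beta(0,j)$, and $(\beta(q,0))_q$ is the coordinatewise largest solution.
\item In that case, too, an arc is the only tight arc at some solution if and only if it is the unique shortest path between its ends.
\end{enumerate}
Here (F3) follows by applying (F2) to the remaining arcs.

Loops and arcs leaving $t$ play no role, so we assume that there are none.
We set $N=n-1$.
Subdivide each variable arc $e_i$ by a new node $z_i$, such that $(u_i,z_i)$ has constant weight zero and $(z_i,v_i)$ has weight $x_i$, and let $z_0=t$.
The nodes $z_0,\dots,z_k$ are the \emph{roots}, and the other $N$ nodes are \emph{ordinary}.
The constant arcs now form a graph $\Gamma_0$ with $m$ arcs, in which the roots are sinks and each node reaches some root.
Let $\gamma(v,i)\in[0,\infty]$ be the distance from $v$ to $z_i$ in $\Gamma_0$, and consider the linear tropical polynomials
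\begin{equation}\label{eq:h}
  h_v(y) \ := \ \min_{0\leq i\leq k}\bigl(\gamma(v,i)+y_i\bigr) \enspace .
\end{equation}

\begin{lemma}\label{lem:coordinates}
  The map $x\mapsto y$ with $y_i=x_i+p_{v_i}(x)$ is a homeomorphism from the interior of $B$ onto
  \[
    Y \ := \ \bigl\{\, y\in\RR^k \bigm| \lambda_i<y_i-h_{v_i}(y)<\mu_i \text{ for } 1\leq i\leq k \,\bigr\} \enspace .
  \]
  Its inverse is $x_i=y_i-h_{v_i}(y)$, and $p_v(x)=h_v(y)$ for all nodes $v$.
\end{lemma}
\begin{proof}
  The number $y_i$ is the distance from $z_i$ to $t$.
  Cutting a path at its first root shows $p_v(x)=h_v(y)$.
  Hence $x_i=y_i-h_{v_i}(y)$, and $y\in Y$.

  Conversely, let $y\in Y$ and define $x$ by this formula.
  Then $h_v(y)\leq d_e+h_w(y)$ for every arc $e=(v,w)$, and so $h_v(y)\leq p_v(x)$.
  If $j$ attains the minimum in $h_{v_i}(y)$, then $y_i=x_i+\gamma(v_i,j)+y_j>y_j$.
  Therefore, if we start at $v$ and walk alternately to a minimizing root and along its variable arc, we end at $t$.
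  That walk has length $h_v(y)$.
  Thus $h_v(y)=p_v(x)$, and $x$ is mapped to $y$.
\end{proof}

A point $y\in Y$ is \emph{regular} if, for each node $v$, the minimum in \eqref{eq:h} is attained at a single index $\ell(v)$.
The maps $\ell$ which arise in this way are the \emph{feasible labelings}.
For such a labeling we write $\gamma_v=\gamma(v,\ell(v))$, and we identify the index $i$ with its \emph{class} $V_i=\ell^{-1}(i)$.
Note that $z_i\in V_i$, and that a shortest path in $\Gamma_0$ from $v\in V_i$ to $z_i$ stays in $V_i$.
The graph $H(\ell)$ on the classes has the following arcs.
\begin{itemize}
\item For $i\neq j$ there is a \emph{soft} arc $(i,j)$ of length $b_{ij}=\min_{v\in V_i}(\gamma(v,j)-\gamma_v)$, provided that this is finite.
\item For $i\geq 1$ and $j=\ell(v_i)$ there are two \emph{bound} arcs: the \emph{upper} arc $(i,j)$ of length $\mu_i+\gamma_{v_i}$ and the \emph{lower} arc $(j,i)$ of length $-\lambda_i-\gamma_{v_i}$.
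\end{itemize}
The strict solutions of $H(\ell)$ are precisely the regular points with labeling $\ell$.
The polyhedron $P(\ell)$ of all solutions consists of those $y$ for which $\ell(v)$ attains the minimum in \eqref{eq:h} for all $v$, and $\lambda_i\leq y_i-h_{v_i}(y)\leq\mu_i$ for all $i\geq1$.
Since $y_{\ell(v_i)}<y_i$ at regular points, the bound arcs form a spanning tree with each edge taken in both directions.

\begin{lemma}\label{lem:regions}
  The feasible labelings correspond bijectively to the regions.
  The region of $\ell$ is the image of $P(\ell)$ under the affine isomorphism $x_i=y_i-y_{\ell(v_i)}-\gamma_{v_i}$.
\end{lemma}
\begin{proof}
  The affine map is invertible because the bound arcs form a tree.
  By Lemma~\ref{lem:coordinates} and continuity, all $p_v$ are affine on the image of $P(\ell)$.
  These images are $k$-dimensional, and they cover $B$ as the regular points are dense in $Y$.
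  Suppose that $\ell$ and $\ell'$ yield the same affine functions $p_v$.
  Then they yield the same affine bijection $x\mapsto y$, and $\gamma(v,\ell(v))+y_{\ell(v)}=\gamma(v,\ell'(v))+y_{\ell'(v)}$ holds identically in $y$.
  This forces $\ell=\ell'$.
\end{proof}

A \emph{wall} of $\ell$ is a soft arc which is the unique shortest path between its ends in $H(\ell)$.
By (F3) the walls correspond to those facets of the region which do not lie in the boundary of $B$.
To \emph{cross} the wall $(i,j)$ means to give the label $j$ to all nodes in
\[
  W \ := \ \{\, v\in V_i \mid \gamma(v,j)-\gamma_v=b_{ij} \,\} \enspace .
\]
This is a nonempty set of ordinary nodes.

\begin{lemma}\label{lem:cross}
  The labeling $\ell'$ obtained by crossing a wall $(i,j)$ of $\ell$ is feasible.
  It has the wall $(j,i)$, and crossing that wall gives back $\ell$.
  The polyhedra $P(\ell)$ and $P(\ell')$ meet the hyperplane $y_i-y_j=b_{ij}$ in the same facet.
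\end{lemma}
\begin{proof}
  Pick $y\in P(\ell)$ at which only $(i,j)$ is tight.
  Then $y\in Y$, and the only ties in \eqref{eq:h} are those of the nodes in $W$ between $i$ and $j$.
  So the nearby points beyond the hyperplane are regular with labeling $\ell'$.
  The only arc of $H(\ell')$ which is tight at $y$ is the soft arc $(j,i)$.
  Hence this is a wall, and crossing it relabels $W$.
  Finally, the nodes in $W$ are tied between $i$ and $j$ on the entire hyperplane, which gives the last claim.
\end{proof}

\begin{remark}\label{rem:finite}
  Let $L$ be the sum of all constant weights and all $\lambda_i$.
  Every arc of $H(\ell)$ has length at least $-L$, and every soft arc has length at most $L$.
  If we replace each infinite $\mu_i$ by $(k+1)L+1$, then any path or cycle through one of the affected upper arcs is longer than $L$.
  So neither the feasible labelings nor their walls change.
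\end{remark}

\begin{example}\label{ex:gap}
  Take a variable arc $(u,t)$ with weight $x\geq0$ and $r$ further nodes $w_j$, with arcs $(w_j,u)$ of weight $1$ and $(w_j,t)$ of weight $1+\alpha_j$, where $\alpha_j>0$.
  All $2^r$ spanning trees are candidate trees, and the traversal of \cite{JS} visits them all.
  Yet $p_{w_j}=1+\min(x,\alpha_j)$, and so $\rho\leq r+1$.
  If the $\alpha_j$ are equal, then $\rho=2$, while a generic perturbation has $r+1$ regions.
  This is why we will not perturb the weights in our algorithm.
\end{example}

\section{Counting regions and trees}
\label{sec:counting}
\noindent
For a feasible labeling let $g_i$ be the number of ordinary nodes in the class $V_i$.

\begin{lemma}\label{lem:coarse}
  A feasible labeling is determined by $(g_0,\dots,g_k)$.
\end{lemma}
\begin{proof}
  Suppose that $\ell\neq\ell'$ give the same vector, and let $y$ be a regular point with labeling $\ell$.
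  Summing over the ordinary nodes we get
  \[
    \sum_v\bigl(\gamma(v,\ell(v))+y_{\ell(v)}\bigr) \ < \ \sum_v\bigl(\gamma(v,\ell'(v))+y_{\ell'(v)}\bigr) \enspace .
  \]
  The terms with $y$ cancel, whence $\sum_v\gamma(v,\ell(v))<\sum_v\gamma(v,\ell'(v))$.
  Exchanging $\ell$ and $\ell'$ gives the opposite inequality.
\end{proof}

Number the ordinary nodes $1,\dots,N$, and let $k_u$ be the number of variable arcs with tail $u$.
The elementary symmetric polynomial $E_s=E_s(k_1,\dots,k_N)$ counts the sets of $s$ variable arcs with distinct tails.
We call the weights \emph{generic} if distinct sets of constant arcs of $\Gamma$ have distinct total weights.
This is implied by the genericity assumed in \cite{JS}.

\begin{lemma}\label{lem:degrees}
  We have
  \[
    \rho \ \leq \ \psi(k_1,\dots,k_N) \ := \ \sum_{s=0}^N E_s\binom{N}{s} \enspace ,
  \]
  and for generic weights $\sigma\leq\sum_{s=0}^N E_s\,(s+1)^{N-s}$.
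  For all $k_1,\dots,k_N\geq0$ there is a graph with generic weights which attains both bounds.
\end{lemma}
\begin{proof}
  If $i\geq1$ and $g_i>0$, then $u_i\in V_i$, since every path in $\Gamma_0$ from an ordinary node to $z_i$ passes through $u_i$.
  So the arcs $e_i$ with $g_i>0$ have distinct tails.
  For a given set of $s$ such arcs there are $\binom{N}{s}$ ways to choose positive numbers $g_i$ with sum at most $N$.
  Lemmas~\ref{lem:regions} and~\ref{lem:coarse} yield the first bound.

  Deleting the $s$ variable arcs from a candidate tree $T$ leaves $s+1$ components, directed toward $t$ and toward the $s$ tails.
  For a constant arc $e=(v,w)$ with both ends in one component, $d_e+p^T_w-p^T_v$ is constant and hence nonnegative.
  Thus each component is a shortest-path tree for the constant arcs among its nodes, and by genericity it is determined by these nodes and its sink.
  There are at most $(s+1)^{N-s}$ ways to distribute the other nodes, which gives the second bound.

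  For the extremal graph let $\epsilon=1/(4n^2)$.
  Take constant arcs $(v,u)$ of weight $1+\epsilon uv$ for all distinct $u,v\in\{1,\dots,N\}$, and constant arcs $(v,t)$ of weight $3$.
  Add $k_u$ variable arcs from $u$ to $t$, each with the interval $[0,\infty]$.
  Fix a set $A$ of $s$ variable arcs with distinct tails $a_1<\dots<a_s$, and put $a_0=0$.

  Let $n_0,\dots,n_s$ be nonnegative integers with sum $N-s$.
  Choose nonintegers $0<\xi_s\leq\dots\leq\xi_1<n$ which cut the increasing list of the $N-s$ remaining ordinary nodes into blocks of sizes $n_s,\dots,n_1,n_0$.
  Set $\eta_0=0$ and $\eta_j=\eta_{j-1}-(a_j-a_{j-1})\xi_j$, so that $-n^2<\eta_j\leq0$.
  Give the weight $2+\epsilon\eta_j$ to the arc in $A$ with tail $a_j$, and the weight $4$ to all other variable arcs.
  Then the unique shortest path from $a_j$ is its arc in $A$.
  A remaining node $v$ has a path of length $3+\epsilon(a_jv+\eta_j)$ for each $j$, via $a_j$ if $j\geq1$ and directly if $j=0$; all its other paths are longer than $3$.
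  The $j$th path is shorter than the $(j{-}1)$st if $v<\xi_j$, and longer otherwise.
  So exactly $n_j$ of the remaining nodes take the $j$th path, and all shortest paths are unique.
  The $\binom{N}{s}$ choices of $(n_0,\dots,n_s)$, for the various $A$, give $\psi(k_1,\dots,k_N)$ distinct feasible labelings.

  Next extend $A$ to a spanning tree $T$ by joining each remaining node to one of $t,a_1,\dots,a_s$ by a constant arc.
  Given a node $v$, assign the weight $\tfrac12$ to the variable arc on its path in $T$, if there is one, and $4$ to all other variable arcs.
  Then that path is the unique shortest one from $v$, and so $d_e+p^T_w>p^T_v$ for all arcs $e=(v,w)$ outside $T$.
  Hence these $(s+1)^{N-s}$ trees are candidate trees.
  We have used finitely many strict inequalities at interior points of $B$, and they survive a small generic perturbation of the weights and bounds.
\end{proof}

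Write $k=qN+r$ with $0\leq r<N$, and let $c_s$ be the coefficient of $\zeta^s$ in the polynomial $(1+q\zeta)^{N-r}(1+(q+1)\zeta)^r$.
We define
\[
  \Psi(n,k) \ := \ \sum_{s=0}^{n-1} c_s\binom{n-1}{s} \qquad\text{and}\qquad \widetilde\Phi(n,k) \ := \ \sum_{s=0}^{n-1} c_s\,(s+1)^{n-s-1} \enspace .
\]

\begin{theorem}\label{thm:count}
  Among all directed graphs with $n$ nodes and $k$ variable arcs, the maximal number of regions is $\Psi(n,k)$.
  Among those with generic weights, the maximal number of candidate trees is $\widetilde\Phi(n,k)$.
  We have
  \[
    \Psi(n,k) \ \leq \ \binom{n+k-1}{k} \qquad\text{and}\qquad \widetilde\Phi(n,k) \ \leq \ \Phi(n,k) \enspace ,
  \]
  with equality if $k\leq n-1$.
\end{theorem}
\begin{proof}
  As a function of two of its arguments, $E_s$ is a nonnegative combination of $1$, their sum and their product.
  So, subject to $\sum k_u\leq k$, all $E_s$ are maximal if the $k_u$ sum to $k$ and differ by at most one.
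  Then $E_s=c_s$, and Lemma~\ref{lem:degrees} applies.
  Moreover, $c_s\leq\binom{k}{s}$, with equality if $k\leq N$, and $\sum_s\binom{k}{s}\binom{N}{s}=\binom{N+k}{k}$.
\end{proof}

The extremal graphs above have parallel arcs, which are excluded in \cite{JS}.
Excluding them makes little difference for the number of regions.
Note that a simple graph has at most $(n-1)^2$ arcs that are neither loops nor leave $t$.

\begin{proposition}\label{prop:simple}
  For $k\leq n-2$ there is a simple graph with $n$ nodes, $k$ variable arcs and $\binom{n+k-1}{k}$ regions.
  For every $k\leq(n-1)^2$ there is a simple graph with $n$ nodes, at most $k$ variable arcs and at least $\Psi(n,k)\cdot\exp(-O(n^{2/3}\log n))$ regions.
\end{proposition}
\begin{proof}
  Let $k<N$, and take the unperturbed extremal graph of Lemma~\ref{lem:degrees} with one variable arc at each of the nodes $1,\dots,k$.
  For $v<N$ delete the constant arc $(v,t)$, and give $(v,N)$ the weight $1$.
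  Lower the weights of all arcs leaving $N$ by $1$.
  The result is simple.
  The path $v,N,t$ replaces the deleted arc, and a detour $v,N,u$ is longer than the arc $(v,u)$, both before and after the change.
  So $p_N$ drops by $1$, all other distances are unchanged, and so are the regions.

  For the second claim we may assume that $N$ is large and $k\geq1$.
  Let $\Delta=\lceil k/N\rceil$, and let $k_1,\dots,k_N\leq\Delta$ be the balanced degrees from the proof of Theorem~\ref{thm:count}.
  Suppose first that $\Delta\leq N^{2/3}$.
  Take the extremal graph for $k_1,\dots,k_{N-\Delta}$, add $\Delta$ nodes with arcs of weight zero to $t$, and redirect the variable arcs leaving any one node to distinct new nodes.
  This simple graph has $\psi(k_1,\dots,k_{N-\Delta})$ regions.
  For $M\leq N$ we have
  \[
    \psi(k_1,\dots,k_M) \ = \ \sum_{s=0}^{M-1}E_s(k_1,\dots,k_{M-1})\Bigl(\tbinom{M}{s}+k_M\tbinom{M}{s+1}\Bigr) \ \leq \ n^2\,\psi(k_1,\dots,k_{M-1}) \enspace ,
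  \]
  as both binomial coefficients are at most $M\binom{M-1}{s}$.
  So we lose a factor of at most $n^{2\Delta}$.

  If $\Delta>N^{2/3}$, let $D=\Delta-1$.
  Join each of the nodes $1,\dots,D$ to the others and to $t$, and join each further node to $1,\dots,D$.
  Let all these $DN\leq k$ arcs be variable with the interval $[0,\infty]$.
  Each spanning tree directed toward $t$ has a region of its own, and by Cayley's formula there are $(D+1)^{D-1}D^{N-D}\geq D^{N-1}$ of them.
  On the other hand, $\Psi(n,k)\leq\sum_s\binom{N}{s}^2\Delta^s\leq(1+\sqrt\Delta)^{2N}$.
  The quotient is at most $D\bigl((\sqrt\Delta+1)/(\sqrt\Delta-1)\bigr)^N=\exp(O(N^{2/3}))$.
\end{proof}

The upper bound does not depend on the variables being separated.

\begin{corollary}
  Suppose that the weights of $k$ arcs are nonnegative affine functions on a polyhedron of parameters, and the other weights are constant.
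  Then the distances to $t$ have at most $\Psi(n,k)$ regions of linearity on that polyhedron.
\end{corollary}
\begin{proof}
  Consider the regions for independent weights in $[0,\infty]$.
  Their preimages are polyhedra on which the distances are affine, and the full-dimensional ones cover the parameter polyhedron.
  So every region of linearity contains one of them.
\end{proof}

\section{A reverse search for the regions}
\label{sec:search}
\noindent
We now organize the feasible labelings into a rooted tree, in such a way that the children of a labeling can be recognized without visiting its neighbors.
Real numbers are added and compared at unit cost.
By Remark~\ref{rem:finite} we may assume that all $\mu_i$ are finite.

Number the variable arcs such that $p_{v_1}(\mu)\leq\dots\leq p_{v_k}(\mu)$, and set
\[
  \hat y_i \ := \ \mu_i+p_{v_i}(\mu) \qquad\text{and}\qquad y^*_i \ := \ \hat y_i-i\epsilon \enspace ,
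\]
where now $\epsilon>0$ is sufficiently small.
In the algorithm $\epsilon$ is a symbol, that is, numbers are pairs which are compared lexicographically.
Let $j$ attain the minimum in $h_{v_i}(y^*)$.
Then it also attains the minimum in $h_{v_i}(\hat y)=p_{v_i}(\mu)$.
So either $j=0$ or $p_{v_j}(\mu)<\hat y_j\leq p_{v_i}(\mu)$, and in both cases $j<i$.
Hence $y^*_i-h_{v_i}(y^*)=\mu_i-(i-j)\epsilon$, which shows $y^*\in Y$.
This point is regular, since the coefficients of $\epsilon$ are distinct.
Its labeling $\ell_0$ is the start of our search.

Let $H^*(\ell)$ arise from $H(\ell)$ by adding a \emph{cap} $(i,0)$ of length $y^*_i$ for each $i\geq1$.
Every $y\in Y$ satisfies $y_i<\hat y_i$ for $i\geq1$.
So, by (F1) and (F3), the cycles of $H^*(\ell)$ are still positive, and the walls are still unique shortest paths.
Let $\pi=\pi(\ell)$ be the largest solution of $H^*(\ell)$, and put
\[
  U(\ell) \ := \ \{\, i \mid \pi_i=y^*_i \,\} \enspace .
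\]
This set contains $0$.
Unless another point is named, tightness refers to $\pi$.
An \emph{ascent} of $\ell$ is a tight wall whose head lies in $U(\ell)$.

\begin{lemma}\label{lem:ascent}
  Let $\ell$ be a feasible labeling and $U=U(\ell)$.
  \begin{enumerate}[(i)]
  \item No soft arc or bound arc with tail in $U$ is tight.
  \item A soft arc with head in $U$ is an ascent if and only if it is tight and no other arc with the same tail is tight.
  \item There is an ascent if and only if $\ell\neq\ell_0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The tight arcs form an acyclic graph, in which every class has a path to $0$.
  Such a path contains at most one cap, and only the caps involve $\epsilon$.
  So the coefficient of $\epsilon$ in $\pi_j$ is $-i$ for some class $i$, the \emph{anchor} of $j$.
  Then $i\in U$, and there is a tight path without caps from $j$ to $i$.
  Each class in $U$ is its own anchor, and the ends of a tight arc other than a cap have the same anchor.
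  An arc violating (i) would thus lie on a tight cycle.

  For (ii) let $(j,i)$ be a tight soft arc with $i\in U$.
  Then $j\notin U$ by (i), so the cap of $j$ is not tight.
  Any other tight arc with tail $j$ leads to a class with anchor $i$, and hence it starts a second shortest path from $j$ to $i$.
  Conversely, a second shortest path is tight and starts with a different arc.

  Since $y^*$ is regular, $U$ contains all classes if and only if $\ell=\ell_0$, and then there is no ascent by (i).
  Otherwise choose $j\notin U$ such that all tight arcs with tail $j$ end in $U$.
  There is at least one, none is a cap, and they all end in the anchor $i$ of $j$.
  By (ii) it suffices to show that none of them is a bound arc.
  We use $\pi\leq y^*\in Y$.
  A tight lower arc $(j,i)$ would give
  \[
    \lambda_i \ = \ \pi_i-h_{v_i}(\pi) \ \geq \ y^*_i-h_{v_i}(y^*) \ > \ \lambda_i \enspace ,
  \]
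  and a tight upper arc $(j,i)$ would give $\pi_j=\mu_j+\gamma(v_j,i)+y^*_i\geq\mu_j+h_{v_j}(y^*)>y^*_j$.
\end{proof}

In particular, distinct ascents have distinct tails.
The \emph{parent} of $\ell\neq\ell_0$ is obtained by crossing the ascent with the smallest tail.
The point $\pi(\ell)$ lies on the facet which is crossed, so this step decreases neither $\pi$ nor $U$.
It moves ordinary nodes from a class outside $U$ to a class in $U$.
Therefore we reach $\ell_0$ after at most $N$ steps, and the feasible labelings form a tree of depth at most $N$, the \emph{search tree}.

For an arc $e=(i,j)$ of $H^*(\ell)$ of length $b_e$ let $\bar b_e=b_e-\pi_i+\pi_j\geq0$ be its reduced length, and let $\bar\beta$ be the distance with respect to these lengths.
For an ascent $a$ with tail $r$ we define
\[
  \theta_a(j) \ := \ \min\{\, \bar b_e+\bar\beta(q,j) \mid e=(r,q) \text{ is an arc of } H^*(\ell),\ e\neq a \,\} \enspace .
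\]

\begin{lemma}\label{lem:children}
  Let $(i,j)$ be a wall of $\ell$ of reduced length $\delta$, and let $\ell'$ be obtained by crossing it.
  Then $(j,i)$ is an ascent of $\ell'$ if and only if $i\in U(\ell)$.
  In that case the other ascents of $\ell'$ are precisely those ascents $a=(r,s)$ of $\ell$ which satisfy
  \begin{equation}\label{eq:survive}
    \bar\beta(r,j)\geq\delta \qquad\text{and}\qquad \theta_a(j)>\delta \enspace .
  \end{equation}
\end{lemma}
\begin{proof}
  If $(j,i)$ is an ascent of $\ell'$, then $\pi(\ell')$ lies on the common facet.
  So $\pi_i\geq\pi(\ell')_i=y^*_i$, and $i\in U(\ell)$.

  Now let $i\in U(\ell)$; then $\delta>0$ by Lemma~\ref{lem:ascent}(i).
  The points $y\leq y^*$ of the common facet are the solutions of $H^*(\ell)$ with an extra arc $(j,i)$ of reduced length $-\delta$.
  By (F2) the largest one is $\pi'=\pi-\omega$, where
  \[
    \omega_q \ = \ \max\{0,\,\delta-\bar\beta(q,j)\} \enspace .
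  \]
  As $\bar\beta(i,j)=\delta$, we have $\pi'_i=y^*_i$.
  From $\pi'\leq\pi(\ell')\leq y^*$ we get $\pi(\ell')_i=\pi'_i$ and $\pi(\ell')_j\geq\pi'_j$.
  Together with the inequality for the wall $(j,i)$ this puts $\pi(\ell')$ on the common facet, whence $\pi(\ell')=\pi'$.
  So $(j,i)$ is an ascent of $\ell'$.

  Neither labeling has an ascent with tail $i$.
  The labeling $\ell'$ has no second ascent with tail $j$, and \eqref{eq:survive} fails for $r=j$.
  So let $r\notin\{i,j\}$.
  The class $V_r$ is the same for $\ell$ and $\ell'$.
  Hence the arcs with tail $r$ are the same in $H^*(\ell)$ and $H^*(\ell')$, except possibly for the upper arc.
  In either graph the latter is tight at $\pi'$ if and only if $\pi'_r-h_{v_r}(\pi')=\mu_r$.
  By Lemma~\ref{lem:ascent}(ii), a soft arc $a=(r,s)$ is therefore an ascent of $\ell'$ if and only if $\pi'_s=y^*_s$ and $a$ is the only arc of $H^*(\ell)$ with tail $r$ that is tight at $\pi'$.
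  An arc $e=(r,q)$ has slack $\bar b_e+\omega_r-\omega_q$ at $\pi'$.
  So the condition reads
  \[
    s\in U(\ell)\,, \quad \omega_s=\omega_r=\bar b_a=0\,, \quad\text{and}\quad \bar b_e>\omega_q \text{ for all arcs } e=(r,q)\neq a \enspace .
  \]
  Here $\omega_s=0$ follows from $\omega_r=\bar b_a=0$, and $\bar b_e>\omega_q$ means that $\bar b_e>0$ and $\bar b_e+\bar\beta(q,j)>\delta$.
  By Lemma~\ref{lem:ascent}(ii) again, this says that $a$ is an ascent of $\ell$ which satisfies \eqref{eq:survive}.
\end{proof}

Thus a wall $(i,j)$ leads to a child if and only if $i\in U(\ell)$ and no ascent with tail $r<j$ satisfies \eqref{eq:survive}.

We turn to the cost of these operations.
A labeling is stored together with the numbers $\gamma_v$ and a solution of $H^*(\ell)$.
Since $H(\ell)$ may be dense, we compute with a sparser graph $H_0$.
It has the same bound arcs.
It has a soft arc $(i,j)$ only if $\Gamma_0$ has an arc $e=(v,w)$ from $V_i$ to $V_j$, and its length is the minimum of $d_e+\gamma_w-\gamma_v$ over these arcs.
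This length is at least $b_{ij}$.
Conversely, a shortest path in $\Gamma_0$ from $v\in V_i$ to $z_j$ induces a walk from $i$ to $j$ in $H_0$ of length at most $\gamma(v,j)-\gamma_v$.
So $H_0$ has the same distances as $H(\ell)$, and its soft arcs which are unique shortest paths are again the walls.
In particular, there are at most $m$ walls.

The graph $H_0$ has $O(m)$ arcs and is built in $O(m)$ time by bucket sort.
The stored solution provides nonnegative reduced lengths.
At most $n$ classes contain a node of $\Gamma$.
Each other class has at most four incident arcs, including its cap, all to or from classes of the first kind, so it can be bypassed.
Hence a run of Dijkstra's algorithm takes $O(\tau)$ time in $H_0$, with or without caps, and likewise in $\Gamma_0$.
One run gives $\pi$.
To cross a wall $(i,j)$ we need one run for $\gamma(\cdot,j)$, and one for a point on the common facet by (F2).

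A \emph{hub} of $\ell$ is the tail of a wall, and $\nu(\ell)$ denotes the number of hubs.
A hub contains an ordinary node, so $\nu(\ell)\leq\min\{k+1,N\}$.
The next procedure spends its runs on hubs only.
It is in the spirit of Clarkson's method for removing redundant inequalities~\cite{Clarkson}.

\begin{Algorithm}[Find the walls]\label{alg:walls}
  Mark each soft arc $(i,j)$ of $H_0$ which is at least as long as the path from $i$ to $j$ in the tree of bound arcs.
  While there is an unmarked soft arc $(i,j)$, do the following.
  Compute a shortest path from $i$ to $j$ in $H_0$ with as many arcs as possible, preferring bound arcs among parallel ones.
  Let $r$ be the tail of a soft arc on that path.
  Compute the distances $\beta(r,\cdot)$ and $\beta(\cdot,r)$ in $H_0$, and report the walls with tail $r$.
  Mark each soft arc $(i',j')$ with $j'\neq r$ whose length is at least $\beta(i',r)+\beta(r,j')$.
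\end{Algorithm}

\begin{lemma}\label{lem:walls}
  Algorithm~\ref{alg:walls} finds all walls of $\ell$ in $O((\nu(\ell)+1)\tau)$ time and $O(m)$ space.
  The walls which lead to children can be selected within the same bounds.
\end{lemma}
\begin{proof}
  The initial marking takes $O(m)$ time by lowest common ancestor queries \cite{HT}.
  The path chosen in a round contains a soft arc, since $(i,j)$ is unmarked.
  That soft arc is a wall, for otherwise we could replace it by a parallel bound arc or by several arcs.
  So $r$ is a hub.
  It is a new one, as otherwise $(i,j)$ would have been marked already.
  A wall is marked only in the round in which $r$ is its tail, so all walls are reported.
  The arcs on shortest paths from a given class form an acyclic graph.
  Hence a path with the most arcs is found in linear time, and a soft arc $(r,q)$ is a wall if and only if it is the only arc entering $q$ in the acyclic graph for $r$.
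  Altogether there are $\nu(\ell)$ rounds of cost $O(\tau)$.

  Now we know the ascents, and there are at most $\nu(\ell)$.
  For an ascent $a$ with tail $r$, one run in $\Gamma_0$, started from all $v\in V_r$ with initial values $-\gamma_v$, gives all soft arcs of $H(\ell)$ with tail $r$.
  Two runs in $H_0$ with caps give $\bar\beta(r,\cdot)$ and $\theta_a$.
  Starting from the list of walls with tail in $U(\ell)$, we treat one ascent at a time and strike out the walls $(i,j)$ with $j>r$ that satisfy \eqref{eq:survive}.
\end{proof}

On average there are few hubs.
The proof adapts the entropy proof of the edge-isoperimetric inequality for the cube; for that inequality see \cite{Hart}.

\begin{lemma}\label{lem:hubs}
  We have $\sum_\ell\nu(\ell)\leq\rho\log_2\rho$, where $\ell$ ranges over the feasible labelings.
\end{lemma}
\begin{proof}
  For a nonempty set $\cL$ of feasible labelings let $\nu(\cL)$ count the pairs $(\ell,i)$ such that $\ell\in\cL$ and some wall of $\ell$ with tail $i$ leads to a member of $\cL$.
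  We show $\nu(\cL)\leq|\cL|\log_2|\cL|$ by induction; this is clear for $|\cL|=1$.
  Otherwise choose a node $v$ whose label is not constant on $\cL$, and split $\cL$ into the nonempty parts $\cL_i=\{\ell\in\cL\mid\ell(v)=i\}$.
  Let $\cL_q$ be a largest part, and $\alpha=|\cL_q|/|\cL|$.

  If a pair $(\ell,i)$ is counted for $\cL$ but not for the part containing $\ell$, then some wall with tail $i$ leads to an $\ell'\in\cL$ with $\ell'(v)\neq\ell(v)$.
  In particular, $i=\ell(v)$, so there is at most one such pair for each $\ell$.
  If $\ell\in\cL_q$, then $\ell'\notin\cL_q$, and $\ell$ is recovered from $\ell'$ by crossing the wall $(\ell'(v),q)$.
  Thus there are at most $\min\{1,\,2(1-\alpha)\}\cdot|\cL|$ such pairs.

  Let $S$ be the entropy, in bits, of the distribution $(|\cL_i|/|\cL|)_i$.
  If $\alpha\leq\tfrac12$, then $S\geq\log_2(1/\alpha)\geq1$.
  If $\alpha\geq\tfrac12$, then $S$ is at least the binary entropy of $\alpha$, which is at least $2(1-\alpha)$ by concavity.
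  Hence
  \[
    \nu(\cL) \ \leq \ S\,|\cL|+\sum_i|\cL_i|\log_2|\cL_i| \ = \ |\cL|\log_2|\cL| \enspace . \qedhere
  \]
\end{proof}

\begin{Algorithm}[Traverse the search tree]\label{alg:search}
  Compute $y^*$ and $\ell_0$, and perform a depth-first search, taking the walls which lead to children in lexicographic order.
  Store only the current labeling and the stack of the walls crossed on the way from $\ell_0$; to return to the parent, cross the last wall backwards.
  Keep the lists of children of the labelings on the current path, but with at most $2m$ entries in total.
  If a new list does not fit, delete the lists closest to $\ell_0$ until it does.
  On returning to a labeling whose list was deleted, recompute that list.
  Output a labeling with its walls at the first visit if its depth is even, and at the last visit otherwise.
\end{Algorithm}

The alternating output is a standard device; cf.\ \cite{NU}.
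The \emph{delay} of an enumeration is the maximal time before the first output, between two outputs, or after the last one.

\begin{theorem}\label{thm:algorithm}
  Let $\Gamma$ be a directed graph with $n$ nodes, $m$ arcs, $k$ variable arcs and arbitrary nonnegative weights, and let $\tau=m+n\log n$.
  Algorithm~\ref{alg:search} lists each of the $\rho$ regions exactly once.
  For each region it yields a tree $T$ of shortest paths valid on the entire region, and a set of arcs $e=(v,w)$ whose inequalities $p^T_v\leq d_e+p^T_w$ cut out the region from $B$ irredundantly.
  It uses $O(m)$ space, has delay $O(\tau\cdot\min\{k+1,n\})$, and takes
  \[
    O\bigl(\tau\cdot\rho\cdot\min\{k+1,\,n,\,\log 2\rho\}\bigr)
  \]
  time in total.
  With $O(m+k^2)$ space the delay can be made $O(\tau+k^3)$.
\end{theorem}
\begin{proof}
  By Lemmas~\ref{lem:regions}, \ref{lem:children} and~\ref{lem:walls} the search meets each region and outputs it once.
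  In each class $V_i$, a graph search from $z_i$ finds a tree of shortest paths to $z_i$.
  These trees and the variable arcs combine to $T$, after undoing the subdivision and dropping the roots which are leaves.
  Then $p^T_v=\gamma_v+y_{\ell(v)}$ in the coordinates of Lemma~\ref{lem:regions}.
  For each wall we output an arc that attains the minimum in the definition of $H_0$, reading $(u_j,z_j)$ as $e_j$.
  Its inequality is that of the wall.

  The stack has at most $N$ entries, and so the space is $O(m)$.
  The start takes $O(\tau)$ time, since the numbering of the variable arcs only requires sorting the nodes.
  Each step along an edge of the search tree takes $O(\tau\cdot\min\{k+1,n\})$ time, including a possible recomputation.
  By the alternating rule there is a bounded number of steps between two outputs.
  This proves the bound on the delay, and hence two of the three bounds on the total time.

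  Apart from recomputing deleted lists, the total time is $O(\tau\sum_\ell(\nu(\ell)+1))$, and this is $O(\tau\rho\log2\rho)$ by Lemma~\ref{lem:hubs}.
  Call a labeling \emph{heavy} if it has more than $m$ descendants.
  Suppose that the list of $\ell$ is deleted while we explore its child $\ell'$.
  That list has at most $m$ entries, so the later lists, including the new one, have more than $m$ entries together.
  These stand for distinct descendants of $\ell'$, and thus $\ell'$ is heavy.
  So the list of $\ell$ is recomputed at most once for each heavy child.
  The first recomputation at each labeling at most doubles the cost.
  The number of further recomputations is at most the number of leaves of the tree formed by the heavy labelings, which is at most $\rho/m$.
  Each costs $O(n\tau)$, and $n\leq m+1$, so together they cost $O(\tau\rho)$.

  For the last claim, whenever a wall is crossed, we compute and store the soft arcs of $H(\ell)$ which leave the two classes that have changed.
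  This takes $O(\tau)$ time per step and $O(k^2)$ space in total.
  By Lemma~\ref{lem:children}, the tail of every ascent has changed at some step on the way from $\ell_0$, so its soft arcs are available.
  Once $H_0$ is built, the proof of Lemma~\ref{lem:walls} then needs only $O(k+1)$ runs on a graph with $k+1$ nodes.
  Hence each step takes $O(\tau+k^3)$ time.
\end{proof}

\begin{corollary}
  If $k=O(m^{1/3})$, then all regions can be listed in $O(m)$ space with delay $O(m+n\log n)$, and thus in $O\bigl((m+n\log n)\binom{n+k-1}{k}\bigr)$ time.
\end{corollary}

\section{Concluding remarks}
\label{sec:concluding}
\noindent
Writing down one tree per region takes $\Omega(n\rho)$ time.
So for sparse graphs Theorem~\ref{thm:algorithm} is optimal up to a factor $O(\log n\cdot\log2\rho)$.
We do not know if the factor $\log2\rho$ can be removed for all $k$, that is, if a bounded number of runs of Dijkstra's algorithm per region is always enough.
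The algorithm has not been implemented.

Theorem~\ref{thm:count} is exact for all $n$ and $k$ when parallel arcs are allowed.
For simple graphs, Proposition~\ref{prop:simple} gives the exact maximum of $\rho$ if $k\leq n-2$, and otherwise only up to a factor $\exp(o(n))$.
Some loss is unavoidable there: we have $\Psi(3,2)=6$, while a simple graph on three nodes has at most three spanning trees directed toward $t$.
Finally, like the algorithm of \cite{JS}, our results concern one target at a time.
The common refinement of the decompositions for all targets is not treated here.

\end{document}
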